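\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,boxruled,vlined]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sig}{Sig}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\hgt}{ht}

\title{Polynomial-Time Sparsification for Constraints with Few Subpowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every constraint satisfaction problem (CSP) with a finite Mal'tsev extension has sparsifiers of near-linear size, by a theorem of Brakensiek and Guruswami. A polynomial-time construction was known when the extension comes from an Abelian group. We give one for every finite Mal'tsev extension. More generally, for weighted constraints of any arity that are invariant under a fixed $k$-edge operation, we compute a $(1\pm\eps)$-sparsifier of size $O(n^{k-1}\eps^{-2}\log^4(n/\eps))$ in randomized polynomial time, where $n$ is the number of variables.

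This settles efficient sparsification for all finite-domain languages closed under primitive positive definitions. Such a language either requires sparsifiers of exponential size, or our algorithm attains the optimal dependence on $n$ up to polylogarithmic factors. For unit weights, the algorithm also works online.
\end{abstract}

\section{Introduction}

A sparsifier replaces a large set of constraints by a small reweighted subset that gives nearly the same cost to every assignment. The cut sparsifiers of Bencz\'ur and Karger~\cite{BK96} are the basic example: an edge $uv$ is the constraint $x_u=x_v$, and the value of a cut is the weight of the violated constraints. Kogan and Krauthgamer~\cite{KK15} asked what happens for other types of constraints. Brakensiek and Guruswami~\cite{BG25} answered the existential form of this question. They showed that the best size is governed by the \emph{non-redundancy} of the language for unit weights, and by its \emph{chain length} for arbitrary weights.

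Their proof gives no polynomial-time algorithm, and they leave efficient constructions open. One barrier they identify is that a sparsifier is in particular a kernel, that is, a small subinstance with the same solutions, and optimal kernelization is itself open. For the main algebraic family of languages this barrier is absent. Lagerkvist and Wahlstr\"om~\cite{LW20} compute kernels of size $O(n)$ for languages with a finite Mal'tsev extension, and of size $O(n^{k-1})$ for those with a finite $k$-edge extension. Even so, the efficient sparsifiers of Khanna, Putterman and Sudan~\cite{KPS25} require equations over an Abelian group, and Mal'tsev extensions are strictly more general than Abelian ones~\cite{BGJLW25}. The direct route from kernels to sparsifiers loses a factor of $n$, which in the Mal'tsev case means quadratic size. Can this loss be avoided in polynomial time?

We show that it can. Our starting point is the coreset-and-sample scheme for directed hypergraphs of Forster, Goranci and Momeni~\cite{FGM25}, which builds on that of Oko, Sakaue and Tanigawa~\cite{OST23}. We extend its coreset from pairs of vertices to all constraints with an edge polymorphism. These are the constraints said to have \emph{few subpowers}, and the case $k=2$ is the Mal'tsev case. Definitions are given in Section~\ref{sec:prelim}.

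\begin{theorem}\label{th:main}
Fix a finite set $A$ and a $k$-edge operation $t$ on $A$. There is a randomized algorithm that, given $0<\eps<1$ and a weighted instance on $n$ variables whose constraints are invariant under $t$, returns with probability at least $1-1/n$ an $\eps$-sparsifier of size
\[
O\bigl(n^{k-1}\eps^{-2}\log^4(n/\eps)\bigr).
\]
It runs in time polynomial in the input length and $1/\eps$. The constraints may have any arity.
\end{theorem}

Cuts of graphs and hypergraphs, linear codes over a fixed field, and cosets in powers of a fixed finite group all have $k=2$. Cuts of directed hypergraphs have $k=3$.

The exponent is optimal in the following sense. Let $\langle\Gamma\rangle$ be the set of relations that have a primitive positive definition over a language $\Gamma$. The next statement translates a lower bound of Berman et al.~\cite{BIMMVW10} to sparsifiers, and we prove it in Appendix~\ref{sec:lower}.

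\begin{theorem}\label{th:lower}
Let $\Gamma$ be a language over a finite set with at least two elements. If $k\ge2$ is least such that $\Gamma$ has a $k$-edge polymorphism, then some instances over $\langle\Gamma\rangle$ require sparsifiers of size $\Omega(n^{k-1})$. If there is no such $k$, then some require size $2^{\Omega(n)}$. Both bounds hold for unit weights and all $\eps<1$.
\end{theorem}

Thus, whenever $\langle\Gamma\rangle$ has sparsifiers of polynomial size, sparsifiers with the optimal exponent can be found in polynomial time.

Theorem~\ref{th:main} also applies to languages, including NP-hard ones, that become invariant only over a larger domain. A language over $D$ has a \emph{finite $k$-edge extension} if there are a finite set $A\supseteq D$ and a $k$-edge operation on $A$ such that each relation of the language is the restriction to $D$ of an invariant relation on $A$. A sparsifier for all assignments in $A^n$ is also one for those in $D^n$, which gives the following.

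\begin{corollary}\label{cor:extension}
Every finite language with a finite $k$-edge extension has $\eps$-sparsifiers of size $O(n^{k-1}\eps^{-2}\log^4(n/\eps))$ that can be computed in randomized polynomial time. In particular, the size is near-linear for every finite language with a finite Mal'tsev extension.
\end{corollary}

For example, this covers the relation $\mathrm{PAULI}$ of~\cite{BGJLW25}, which embeds into a non-Abelian group of order $16$ but into no Abelian group. We make no claim for finite languages without a finite edge extension. For a finite language with $k\ge3$, the bound $n^{k-1}$ need not be tight.

As in~\cite{FGM25}, we recurse only on the sampled constraints, so a constraint that enters a coreset is never reconsidered. This makes the algorithm online.

\begin{theorem}\label{th:online}
In the setting of Theorem~\ref{th:main}, suppose that a fixed sequence of at most $m$ unit-weight constraints arrives online, and let $M=\max\{m,n,4\}$. There is a polynomial-time algorithm that irrevocably assigns a weight to each constraint on arrival and uses $O(n^{k-1}\eps^{-2}\log^4M)$ nonzero weights. With probability at least $1-M^{-2}$, these weights form an $\eps$-sparsifier of every prefix of the sequence.
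\end{theorem}

\subsection{Related Work}

\paragraph{Existence of Sparsifiers.}
Binary CSPs were classified in~\cite{FK17,BZ20}, and near-linear sparsifiers for linear codes were shown to exist in~\cite{KPS24}. The general bound of~\cite{BG25} was later sharpened by Lovett, Meka and Wang~\cite{LMW26}. Constraints with a $k$-edge polymorphism have chain length $O(n^{k-1})$~\cite{BIMMVW10,LW20}, so the \emph{existence} of sparsifiers of size $\widetilde O(n^{k-1}/\eps^2)$ follows from~\cite{BG25}. Our contribution is the algorithm.

\paragraph{Efficient Algorithms.}
Polynomial-time constructions are known for hypergraph cuts~\cite{CKN20} and directed hypergraphs~\cite{OST23,FGM25}. The closest result to ours is~\cite{KPS25}, which treats linear and polynomial equations over Abelian groups. Setting aside several disjoint certificates and sampling the rest is a common technique, used with spanners in~\cite{KX16,ADKKP16} and with spanning sets in~\cite{KPS25}.

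\paragraph{Kernelization.}
Whether every CSP can be kernelized to its non-redundancy is a question of Carbonnel~\cite{Car22}; see~\cite{BGP26} for a recent discussion. The kernels of~\cite{LW20} preserve the set of solutions, but not the number of violated constraints.

\paragraph{Few Subpowers.}
Bulatov and Dalmau~\cite{BD06} introduced signatures to solve Mal'tsev CSPs, and their method was extended to edge operations in~\cite{BIMMVW10,IMMVW10}. We also use a structural observation of Kearnes and Szendrei~\cite{KS12}, and a variant of sifting in permutation groups~\cite{FHL80}.

\subsection{Technical Overview}

The algorithm of~\cite{FGM25} keeps, for each ordered pair of vertices, $\lambda$ heaviest hyperedges that connect the pair and have not been kept already. It samples the other hyperedges with probability $1/2$ and repeats on the sample. For cuts, the reason this works is a counting bound. A cut that contains $N$ hyperedges separates at most $N/\lambda$ pairs whose quota is full, and these pairs determine which of the other hyperedges are cut. We seek a coreset with the same effect: the assignments that violate at most $N$ constraints should produce only $M^{O(N/\lambda)}$ violation patterns outside the coreset.

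For linear equations, $\lambda$ disjoint kernels form such a coreset. For Mal'tsev constraints they do not. Let $A=\{0,1,2\}$, and consider three kinds of constraints: $z=0$; the links $z=0\Leftrightarrow y_v=0$; and parity constraints, which say that certain $y_v$ are all zero, or all nonzero with an even number of $2$'s. These have a common Mal'tsev polymorphism. The constraint $z=0$ and the links imply every parity constraint. Yet the assignments that satisfy the links and violate $z=0$ can produce $2^{\Omega(n)}$ patterns on the parity constraints. A single violation in the kernel exposes a linear code about which the kernel says nothing.

For $k\ge3$ we have a budget of at least $n^2$, and we distinguish two kinds of violation. A violation that is visible on $k-1$ variables is handled by quotas, as in~\cite{FGM25}. For all other violations we show that $O(n)$ constraints form a certificate, although a full kernel may need $n^{k-1}$. The proof compares lengths of congruence lattices. We can then afford $\lambda n$ disjoint certificates, which pays for a union bound over all assignments.

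For $k=2$ we have to confront the example. We replace each variable by a constant number of copies and rewrite each constraint on suitable copies, in several ways. The copies are chosen so that $|A|$ fixed assignments, the \emph{anchors}, satisfy all rewritten constraints. For each variable of a constraint, in one of the rewritings the anchors take every value that the constraint allows there. Hence no kernel can hide a value that matters. We then measure a set of assignments by the ways in which its members branch off from the anchors. One violation in the kernel raises this measure by $O(1)$, and each informative constraint outside the kernel lowers it. The counting bound follows.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Constraints and Sparsifiers.}
Let $q=|A|\ge2$ and $n\ge2$. Hidden constants depend only on $q$ and $k$. We view a constraint as a relation $R\subseteq A^n$ that is unrestricted on the variables it does not mention. An instance consists of constraints $R_1,\dots,R_m$ with positive weights $w_e$, and
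\[
\cost_w(x)=\sum_{e:\,x\notin R_e}w_e .
\]
An \emph{$\eps$-sparsifier} is a vector $\widetilde w\in\mathbb R_{\ge0}^m$ such that
\[
(1-\eps)\cost_w(x)\le\cost_{\widetilde w}(x)\le(1+\eps)\cost_w(x)\qquad\text{for all }x\in A^n.
\]
Its \emph{size} is the number of nonzero entries. (The papers~\cite{KPS25,BG25} count the satisfied constraints of the complementary predicate, which is the same problem.) We assume that all constraints are nonempty. In Theorem~\ref{th:main} this loses nothing, since the empty ones can be merged into a single constraint that is kept.

We write $x_J$ and $R[J]$ for projections to a set $J$ of coordinates. The symbols ${<}j$, ${\le}j$ and $-j$ denote the coordinates before $j$, up to $j$, and other than $j$.

\paragraph*{Edge Operations.}
For $k\ge2$, an operation $t\colon A^{k+1}\to A$ is a \emph{$k$-edge operation} if for all $a,b\in A$,
\[
t(b,b,a,a,\dots,a)=a,\qquad t(b,a,b,a,\dots,a)=a,
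\]
and $t(a,\dots,a,b,a,\dots,a)=a$ whenever the single $b$ is in position $4$ or later. If $k=2$, then $\varphi(a,b,c)=t(b,a,c)$ is a \emph{Mal'tsev operation}, meaning that
\[
\varphi(b,b,a)=\varphi(a,b,b)=a,
\]
and every Mal'tsev operation arises in this way.

A relation is \emph{invariant} if it is closed under applying $t$ coordinatewise, and $t$ is then a \emph{polymorphism} of the relation. Singletons are invariant. So is every relation obtained from invariant relations by a \emph{primitive positive (pp) formula}, that is, by conjunction, equality and existential quantification. A nonempty invariant relation is an algebra with the operation $t$. Its \emph{congruences} are the equivalence relations compatible with $t$.

\begin{fact}[\cite{BIMMVW10}]\label{fact:modular}
The congruence lattice of an algebra with an edge operation is modular.
\end{fact}

\paragraph*{Signatures.}
The \emph{signature} of $K\subseteq A^N$ is
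\[
\Sig(K)=\{(v,y_v,y'_v): v\in[N],\ y,y'\in K,\ y_{<v}=y'_{<v}\}.
\]
It is monotone in $K$ and has at most $q^2N$ elements. Its triples $(v,a,a)$ determine every unary projection $K[v]$.

\paragraph*{Computational Model.}
Each constraint is given by a pp formula whose atoms are invariant relations, listed tuple by tuple. This includes constraints given by explicit lists, as well as long parity constraints and large hyperedges.

\begin{fact}[\cite{IMMVW10}; \cite{BD06} for $k=2$]\label{fact:csp}
For fixed $A$ and $t$, the satisfiability of a conjunction of invariant relations, given by lists of tuples, can be decided in polynomial time.
\end{fact}

Given a pp formula for a relation, we can therefore decide in polynomial time whether a partial assignment extends to one of its tuples, and find such a tuple. We can also compute its signature. The test for a triple $(v,a,b)$ uses two copies of the formula that share the first $v-1$ variables.

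\paragraph*{Hoeffding Bound.}
If $X$ is a sum of at most $N$ independent uniform signs, then
\begin{equation}\label{eq:hoeffding}
\mathbb P\bigl[|X|>\delta N\bigr]\le2\exp(-\delta^2N/2).
\end{equation}

\section{Sparsification with Few Subpowers}

Section~\ref{sec:sampling} reduces sparsification to the construction of a coreset. Section~\ref{sec:coresets} constructs the coreset and completes the proofs.

\subsection{The Sampling Algorithm}\label{sec:sampling}

A \emph{coreset rule} is offered constraints one at a time and accepts or rejects each of them. The \emph{pattern} of an assignment is the set of rejected constraints that it violates. Let $M=\max\{m,n,4\}$.

\begin{lemma}\label{lem:coreset}
There is a constant $c=c(q,k)$ such that for every integer $\lambda\ge1$ there is a deterministic coreset rule, running in time polynomial in the input length and $\lambda$, with the following properties after any sequence of at most $m$ offers.
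\begin{enumerate}
\item[(a)] It has accepted $O(\lambda n^{k-1})$ constraints.
\item[(b)] An assignment that violates fewer than $\lambda$ offered constraints has the empty pattern.
\item[(c)] For every $N\ge0$, the assignments that violate at most $N$ offered constraints have at most $M^{cN/\lambda}$ distinct patterns.
\end{enumerate}
\end{lemma}

We assume this lemma for now. Algorithm~\ref{alg:sparsify} runs one copy of the rule on each level. Level $i$ receives a set $S_{i-1}$ of constraints, where $S_0=[m]$. It sends the accepted set $C_i$ to the output and passes a random half $S_i$ of the rejected constraints to the next level. This is the recursion of~\cite{FGM25}.

\begin{algorithm}[t]
\KwIn{constraints $R_1,\dots,R_m$ and $0<\eps<1$}
\KwOut{multipliers $\mu_1,\dots,\mu_m$}
$L\gets\lceil4\log_2M\rceil$, \ $\delta\gets\eps/(2L)$, \ $\lambda\gets\lceil2(c+8)\delta^{-2}\ln M\rceil$\;
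Start copies $\mathcal A_1,\dots,\mathcal A_L$ of the rule of Lemma~\ref{lem:coreset}\;
\For{$e=1,\dots,m$}{
  $\mu_e\gets0$\;
  \For{$i=1,\dots,L$}{
    Offer $R_e$ to $\mathcal A_i$\;
    \lIf{it is accepted}{put $e$ in $C_i$, set $\mu_e\gets2^{i-1}$, and go to the next $e$}
    With probability $1/2$ put $e$ in $S_i$; otherwise go to the next $e$\;
  }
}
\caption{Sparsify$(R_1,\dots,R_m,\eps)$}\label{alg:sparsify}
\end{algorithm}

\begin{lemma}\label{lem:sampling}
Algorithm~\ref{alg:sparsify} returns $O(n^{k-1}\eps^{-2}\log^4M)$ nonzero multipliers. With probability at least $1-M^{-2}$, for all $s\le m$ and $x\in A^n$,
\begin{equation}\label{eq:prefix}
\sum_{e\le s:\,x\notin R_e}\mu_e\ \in\ (1\pm\eps)\,\bigl|\{e\le s:x\notin R_e\}\bigr|.
\end{equation}
\end{lemma}

\begin{proof}
\underline{Size:} Each of the $L$ levels accepts $O(\lambda n^{k-1})$ constraints, and $L\lambda=O(\eps^{-2}\log^4M)$.

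\underline{One level:} For given $s$ and $x$, let $N_i$ and $N'_i$ be the numbers of constraints violated by $x$ in $S_i\cap[s]$ and in $C_i\cap[s]$, respectively. We claim that with probability at least $1-2M^{-6}$,
\begin{equation}\label{eq:level}
|N'_i+2N_i-N_{i-1}|\le\delta N_{i-1}\qquad\text{for all $s$ and $x$}.
\end{equation}
Condition on the coins of the levels before $i$. This fixes $S_{i-1}$ and all decisions of $\mathcal A_i$. The quantity $N'_i+2N_i-N_{i-1}$ is a sum of independent uniform signs, one for each constraint in the pattern of $x$ for $\mathcal A_i$ at time $s$. If $N_{i-1}<\lambda$, the sum is empty by property~(b). For fixed $s$ and a fixed value $N_{i-1}=N\ge\lambda$, property~(c) and~\eqref{eq:hoeffding} bound the probability that~\eqref{eq:level} fails for some $x$ by
\[
M^{cN/\lambda}\cdot2e^{-\delta^2N/2}\le2M^{-8N/\lambda}\le2M^{-8}.
\]
There are at most $M^2$ pairs $(s,N)$, which proves the claim.

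\underline{Approximation guarantee:} Suppose that~\eqref{eq:level} holds on every level and that $S_L=\emptyset$. Put $T_i=\sum_{j\le i}2^{j-1}N'_j+2^iN_i$. Then
\[
|T_i-T_{i-1}|\le\delta2^{i-1}N_{i-1}\le\delta T_{i-1}.
\]
Hence $(1-\delta)^LT_0\le T_L\le(1+\delta)^LT_0$. Since $\delta L=\eps/2$, this gives~\eqref{eq:prefix}.

\underline{Success probability:} We have $\mathbb P[S_L\ne\emptyset]\le m2^{-L}\le M^{-3}$. The total failure probability is at most $2LM^{-6}+M^{-3}\le M^{-2}$.
\end{proof}

\subsection{The Coreset}\label{sec:coresets}

We first determine what an unchanged signature certifies. We then prove Lemma~\ref{lem:coreset} separately for $k\ge3$ and $k=2$.

\subsubsection{Signatures as Certificates}

Say that $x$ \emph{locally satisfies} $R$ if $x_J\in R[J]$ for all $J$ with $|J|\le k-1$. The next lemma is a form of the parallelogram property of Kearnes and Szendrei~\cite{KS12}, for which we include a direct proof. In it, $(u,a)$ is the tuple with $a$ in coordinate $j$ and $u$ in the others.

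\begin{lemma}\label{lem:rectangular}
Let $R\subseteq A^n$ be nonempty and invariant, and let $x\notin R$ locally satisfy $R$. Then there are an invariant $Q\supseteq R$ and a coordinate $j$ such that $x\notin Q$, $x_{-j}\in Q[-j]$, and
\begin{equation}\label{eq:rect}
(u,a),\ (u,b),\ (u',a)\in Q\quad\Longrightarrow\quad(u',b)\in Q .
\end{equation}
\end{lemma}

\begin{proof}
Let $Q$ be a maximal invariant relation that contains $R$ and omits $x$. Every strictly larger invariant relation contains $x$. Let $J$ be the set of coordinates $l$ with $Q\ne Q[-l]\times A$. Membership in $Q$ depends only on these coordinates, so $x_J\notin R[J]$ and therefore $|J|\ge k$. For $l\in J$, maximality gives $x\in Q[-l]\times A$. Choose distinct $j,l_2,\dots,l_k\in J$. Then $x_{-j}\in Q[-j]$, and there are tuples $z^2,\dots,z^k\in Q$ such that $z^i$ differs from $x$ only in coordinate $l_i$.

The relation
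\[
Q'=\{(u',b):(u,a),(u,b),(u',a)\in Q\text{ for some }u,a\}
\]
is invariant and contains $Q$. If~\eqref{eq:rect} fails, then $Q'\neq Q$ and so $x\in Q'$. Thus $(u,a)$, $(u,x_j)$ and $z^1=(x_{-j},a)$ lie in $Q$ for some $u$ and $a$. Put $d=t(x_j,a,x_j,\dots,x_j)$. By the edge identities, $Q$ contains
\begin{align*}
p&=t\bigl((u,x_j),(u,a),z^2,\dots,z^2\bigr)=(z^2_{-j},d),\\
p'&=t(z^2,z^1,z^2,z^3,\dots,z^k)=(x_{-j},d).
\end{align*}
Now $t(p,p',z^2,z^3,\dots,z^k)=x$. This follows from the first edge identity in coordinate $j$, from the second in coordinate $l_2$, and from the remaining ones in coordinates $l_3,\dots,l_k$. In all other coordinates the arguments agree. Hence $x\in Q$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:signature}
Let $K,R\subseteq A^n$ be invariant, with $R\neq\emptyset$ and $\Sig(K\cap R)=\Sig(K)$. If $x\in K$ locally satisfies $R$, then $x\in R$.
\end{lemma}

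\begin{proof}
\underline{A length formula:} Let $B$ be a subalgebra of a product of $N$ finite algebras with a $k$-edge operation, and let $\len(B)$ be the length of its congruence lattice. Let $\theta_v$ be the congruence of $B[v]$ generated by the pairs $(y_v,y'_v)$ with $y,y'\in B$ and $y_{<v}=y'_{<v}$. Let $\hgt(\theta_v)$ be its height in the congruence lattice of $B[v]$. Then
\begin{equation}\label{eq:length}
\len(B)=\sum_{v=1}^N\hgt(\theta_v).
\end{equation}
To see this, let $\eta_v$ be the kernel of the $v$-th projection and let $\zeta_v=\eta_1\wedge\dots\wedge\eta_v$. The chain $\zeta_0\ge\dots\ge\zeta_N$ runs from the top of the lattice to the bottom. By Fact~\ref{fact:modular}, the interval $[\zeta_v,\zeta_{v-1}]$ is isomorphic to $[\eta_v,\eta_v\vee\zeta_{v-1}]$. By the correspondence theorem, the latter is isomorphic to $[0,\theta_v]$. Lengths add along a chain in a modular lattice, so~\eqref{eq:length} follows.

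\underline{Equal lengths:} Suppose that $x\notin R$, and take $Q$ and $j$ from Lemma~\ref{lem:rectangular}. Put
\[
K'=K\cap R,\qquad K''=\{y\in K:y_{-j}\in Q[-j]\}.
\]
Then $K'\subseteq K''\subseteq K$ and $x\in K''$. The relations $K'$ and $K''$ have the same signature. So both are nonempty, they have the same unary projections, and $\len(K')=\len(K'')$ by~\eqref{eq:length}.

\underline{Unequal lengths:} By~\eqref{eq:rect}, the pairs $(a,b)$ with $(u,a),(u,b)\in Q$ for some $u$ form a congruence $\theta$ of $Q[j]$. Define a homomorphism $h\colon K''\to Q[j]/\theta$ by letting $h(y)$ be the class of any $a$ with $(y_{-j},a)\in Q$. For $y\in K'$, the value $h(y)$ is the class of $y_j$. Choose $y\in K'$ with $y_j=x_j$. Then $h(x)\ne h(y)$, since otherwise~\eqref{eq:rect} would give $x\in Q$.

Apply~\eqref{eq:length} to the isomorphic images of $K'$ and $K''$ under the map $z\mapsto(z_j,h(z),z_{-j})$, with the coordinates in this order. The first terms of the two sums are equal. The second term is zero for $K'$, and it is positive for $K''$ because of $x$ and $y$. Each later term is at most as large for $K'$ as for $K''$, because $K'\subseteq K''$ and the unary projections agree. Hence $\len(K')<\len(K'')$, a contradiction.
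\end{proof}

For $k=2$, equal signatures already imply that every $x\in K$ locally satisfies $R$. We therefore recover a fact of~\cite{BD06}: for nonempty invariant relations,
\begin{equation}\label{eq:test}
K\subseteq R\iff\Sig(K\cap R)=\Sig(K)\qquad(k=2).
\end{equation}

\subsubsection{Coresets for $k\ge3$}

A \emph{key} is a pair $(J,a)$ with $J\subseteq[n]$, $1\le|J|\le k-1$ and $a\in A^J$. There are at most $(qn)^{k-1}$ keys. An assignment $x$ \emph{matches} the key if $x_J=a$, and a constraint $R$ \emph{forbids} it if $a\notin R[J]$. A key is \emph{full} once $\lambda$ constraints have been charged to it.

For a directed hyperedge, the forbidden keys on two variables put a tail vertex inside the cut and a head vertex outside. The first step of Algorithm~\ref{alg:edge} thus generalizes the coreset of~\cite{OST23,FGM25}. Its second step fills $\lambda n$ \emph{layers} with certificates. Using this many layers to pay for a union bound is the warm-up argument of~\cite{BG25}; the saving comes from each layer having size $O(n)$.

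\begin{algorithm}[t]
\KwData{layers $K_1,\dots,K_{\lambda n}$, initially $A^n$}
\uIf{$R_e$ forbids a key that is not full}{
  Charge $R_e$ to one such key and accept\;
}
\uElseIf{$\Sig(K_i\cap R_e)\ne\Sig(K_i)$ for some $i$}{
  For one such $i$, set $K_i\gets K_i\cap R_e$ and accept\;
}
\lElse{reject}
\caption{Edge-Coreset: offer of $R_e$}\label{alg:edge}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:coreset} for $k\ge3$]
\underline{Size:} The keys receive at most $\lambda(qn)^{k-1}$ constraints. Each constraint added to a layer shrinks its signature, so a layer receives at most $q^2n$ constraints. The total is $O(\lambda n^{k-1}+\lambda n^2)=O(\lambda n^{k-1})$.

\underline{Running time:} Each layer is a conjunction of $O(n)$ input formulas, so all tests take polynomial time by Fact~\ref{fact:csp}.

\underline{Patterns:} If $N\ge\lambda n$, then (c) holds because there are only $q^n\le q^{N/\lambda}$ assignments. So let $N<\lambda n$, and let $x$ violate at most $N$ offered constraints. The layers receive disjoint sets of constraints, so $x$ belongs to some layer $K_i$, at all times so far.

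Let $R_e$ be a rejected constraint. When it was offered, we had $\Sig(K_i\cap R_e)=\Sig(K_i)$. By Lemma~\ref{lem:signature}, $x$ violates $R_e$ if and only if it matches a key that $R_e$ forbids. All such keys are full. Hence the pattern of $x$ is determined by the set of full keys that $x$ matches.

For each such key, $x$ violates the $\lambda$ constraints charged to it, and no constraint is charged twice. So $x$ matches at most $N/\lambda$ full keys. This proves (b), and it bounds the number of patterns by $((qn)^{k-1}+1)^{N/\lambda}$, which proves (c).
\end{proof}

\subsubsection{Coresets for Mal'tsev Constraints}

Now let $k=2$, and let $\varphi$ be the Mal'tsev operation.

\paragraph*{Copies and Anchors.}
Let $\widehat V=[n]\times A^q$, with any fixed linear order. Its element $(v,\alpha)$ is a \emph{copy} of the variable $v$. The \emph{lift} of $x\in A^n$ is the assignment $\widehat x\in A^{\widehat V}$ with $\widehat x_{(v,\alpha)}=x_v$. The \emph{anchors} $o^1,\dots,o^q\in A^{\widehat V}$ are defined by $o^s_{(v,\alpha)}=\alpha_s$.

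For each constraint $R_e$ and each $j\in[n]$, choose tuples $\rho^1,\dots,\rho^q\in R_e$, not necessarily distinct, whose $j$-th coordinates take all values in $R_e[j]$. They select one copy of each variable, and thereby define a projection
\[
\pi_{e,j}\colon A^{\widehat V}\to A^n,\qquad
\pi_{e,j}(y)_v=y_{(v,(\rho^1_v,\dots,\rho^q_v))}.
\]
This projection commutes with $\varphi$, and it satisfies
\[
\pi_{e,j}(\widehat x)=x,\qquad\pi_{e,j}(o^s)=\rho^s .
\]
For $0\le l\le n$, define
\[
P_{e,j,l}=\{y\in A^{\widehat V}:\pi_{e,j}(y)_{\le l}\in R_e[{\le}l]\},
\qquad\widehat R_e=\bigcap_{j\in[n]}P_{e,j,n}.
\]
In particular, $P_{e,j,0}=A^{\widehat V}$. Call a relation in $A^{\widehat V}$ \emph{anchored} if it is invariant and contains all anchors. All the relations just defined are anchored, and so are their intersections. Moreover, $x\in R_e$ implies $\widehat x\in P_{e,j,l}$, and $x\in R_e$ holds if and only if $\widehat x\in\widehat R_e$.

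Algorithm~\ref{alg:maltsev} maintains $\lambda$ layers. An accepted constraint contributes a single relation $P_{e,j,l}$ to a single layer, which already implies $P_{e,j,l-1}$.

\begin{algorithm}[t]
\KwData{layers $K_1,\dots,K_\lambda$, initially $A^{\widehat V}$}
\uIf{$K_i\not\subseteq P_{e,j,n}$ for some $i$ and $j$}{
  For one such pair, let $l$ be least with $K_i\not\subseteq P_{e,j,l}$\;
  Set $K_i\gets K_i\cap P_{e,j,l}$ and accept\;
}
\lElse{reject}
\caption{Mal'tsev-Coreset: offer of $R_e$}\label{alg:maltsev}
\end{algorithm}

\paragraph*{Branches.}
The analysis uses the set of \emph{branches} of a relation $Y\subseteq A^{\widehat V}$,
\[
\Phi(Y)=\{(s,u,y_u):s\in[q],\ u\in\widehat V,\ y\in Y,\ y_{<u}=o^s_{<u}\},
\]
which is monotone in $Y$. The next two lemmas show that one step of the algorithm removes few branches, and that a constraint which excludes a lifted assignment removes at least one.

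\begin{lemma}\label{lem:step}
Let $l\ge1$ and let $Y\subseteq P_{e,j,l-1}$ be anchored. Then $|\Phi(Y)\setminus\Phi(Y\cap P_{e,j,l})|\le q^4$.
\end{lemma}

\begin{proof}
Write $\pi=\pi_{e,j}$ and $R=R_e[{\le}l]$. Fix $s$ and let $o=o^s$. Number the elements of $\widehat V$ in order, and for $0\le u\le|\widehat V|$ put
\[
D_u=\{(\pi(y)_l,a):y\in Y,\ y_{\le u}=o_{\le u},\ (\pi(y)_{<l},a)\in R\}\subseteq A^2 .
\]
These sets decrease with $u$, so $D_u\ne D_{u-1}$ for at most $q^2$ positions $u$. We show that no branch $(s,u,b)$ is lost at any other position. As $s$ and $b$ take $q$ values each, the lemma follows.

Suppose that $D_u=D_{u-1}$, and let $y\in Y$ satisfy $y_{<u}=o_{<u}$ and $y_u=b$. Since $Y\subseteq P_{e,j,l-1}$, there is an $a$ with $(\pi(y)_{<l},a)\in R$. Then $(\pi(y)_l,a)\in D_{u-1}=D_u$. Hence there is a $y'\in Y$ with
\[
y'_{\le u}=o_{\le u},\qquad\pi(y')_l=\pi(y)_l,\qquad(\pi(y')_{<l},a)\in R .
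\]
Let $z=\varphi(y,y',o)\in Y$. The Mal'tsev identities give $z_{<u}=o_{<u}$, $z_u=b$ and $\pi(z)_l=\pi(o)_l$. Applying $\varphi$ to the tuples $(\pi(y)_{<l},a)$, $(\pi(y')_{<l},a)$ and $\pi(o)_{\le l}$ of $R$ yields $(\pi(z)_{<l},\pi(o)_l)=\pi(z)_{\le l}$. So $z\in P_{e,j,l}$, and $z$ witnesses the branch $(s,u,b)$.
\end{proof}

\begin{lemma}\label{lem:detect}
Let $Y$ be anchored. If $\widehat x\in Y$ and $x\notin R_e$, then $\Phi(Y\cap\widehat R_e)\ne\Phi(Y)$.
\end{lemma}

\begin{proof}
Let $j$ be least with $x_{\le j}\notin R_e[{\le}j]$, and write $\pi=\pi_{e,j}$ and $R=R_e[{\le}j]$. Let $b=x_j$, and choose $a$ with $(x_{<j},a)\in R$. Call $y\in Y$ \emph{faulty} if
\[
\pi(y)_j=b\qquad\text{and}\qquad(\pi(y)_{<j},a)\in R .
\]
The lift $\widehat x$ is faulty. No faulty $y$ has $\pi(y)_{\le j}\in R$. Otherwise, applying $\varphi$ to $(\pi(y)_{<j},b)$, $(\pi(y)_{<j},a)$ and $(x_{<j},a)$ would give $(x_{<j},b)\in R$. In particular, no anchor is faulty.

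Choose a faulty $y$ and an anchor $o^s$ whose common prefix is as long as possible, and let $u$ be the first position where they differ. Then $(s,u,y_u)\in\Phi(Y)$. Suppose that this branch also lies in $\Phi(Y\cap\widehat R_e)$. Then some $y'\in Y\cap\widehat R_e$ has $y'_{\le u}=y_{\le u}$. Since $\pi(y')\in R_e$, the choice of $\rho^1,\dots,\rho^q$ gives an anchor $o'$ with $\pi(o')_j=\pi(y')_j$.

Let $z=\varphi(y,y',o')\in Y$. Then $z_{\le u}=o'_{\le u}$ and $\pi(z)_j=b$. Applying $\varphi$ to the tuples $(\pi(y)_{<j},a)$, $\pi(y')_{\le j}$ and $\pi(o')_{\le j}$ of $R$ shows that $(\pi(z)_{<j},a)\in R$. So $z$ is faulty and has a longer common prefix with an anchor, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coreset} for $k=2$]
\underline{Size:} By~\eqref{eq:test}, applied in $A^{\widehat V}$, each update of a layer shrinks its signature. A layer therefore receives at most $q^2|\widehat V|=q^{q+2}n$ constraints, which proves (a).

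\underline{Running time:} The tuples $\rho^s$ are found using Fact~\ref{fact:csp}. A pp formula for $P_{e,j,l}$ is obtained from the formula for $R_e$ by quantifying the variables after $l$ and renaming the others. Each layer is a conjunction of $O(n)$ such formulas, and inclusions are tested by~\eqref{eq:test}.

\underline{Omitting constraints from a layer:} Fix a layer $K=P_1\cap\dots\cap P_r$, with its relations listed in the order in which they were added. For a set $Z$ of the constraints accepted into this layer, let $Y_Z$ be the intersection of the relations $P_i$ contributed by the others. We claim that
\begin{equation}\label{eq:omit}
|\Phi(Y_Z)|-|\Phi(K)|\le q^4|Z| .
\end{equation}
Start from $Y_Z$ and restore the omitted relations in their original order. When we restore $P_i=P_{e,j,l}$, the current relation is contained in $P_1\cap\dots\cap P_{i-1}$. This intersection lies in $P_{e,j,l-1}$ by the choice of $l$. So Lemma~\ref{lem:step} applies at each of the $|Z|$ steps, and~\eqref{eq:omit} follows.

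\underline{Patterns:} Let $x$ violate at most $N$ offered constraints. Choose a layer $K$ in which the set $Z$ of constraints violated by $x$ has size at most $N/\lambda$. Then $\widehat x\in Y_Z$. Every rejected constraint $R_e$ satisfies $K\subseteq\widehat R_e$, because this held when it was offered and layers only shrink. If $Z=\emptyset$, then $\widehat x\in K$ and the pattern of $x$ is empty. This proves (b).

In general, for a set $I$ of rejected constraints, put
\[
Y_{Z,I}=Y_Z\cap\bigcap_{e\in I}\widehat R_e\ \supseteq\ K .
\]
Start with $I=\emptyset$. As long as some rejected constraint is satisfied by $x$ but violated by an assignment whose lift lies in $Y_{Z,I}$, add that constraint to $I$. The lift $\widehat x$ stays in $Y_{Z,I}$. By Lemma~\ref{lem:detect}, each addition removes a branch from $Y_{Z,I}$, while all branches of $K$ remain. By~\eqref{eq:omit}, the process stops with $|I|\le q^4|Z|$.

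At that point, $x$ violates a rejected constraint if and only if some assignment whose lift lies in $Y_{Z,I}$ does. A nonempty $Z$ identifies its layer, so the pattern of $x$ is determined by the pair $(Z,I)$. There are at most $(m+1)^{(1+q^4)N/\lambda}$ such pairs, which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:online}]
Algorithm~\ref{alg:sparsify} fixes $\mu_e$ before it reads $R_{e+1}$. The theorem therefore follows from Lemmas~\ref{lem:coreset} and~\ref{lem:sampling}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\underline{Weights:} Sort the constraints so that $w_1\ge\dots\ge w_m$, and put $w_{m+1}=0$. Run Algorithm~\ref{alg:sparsify} and return $\widetilde w_e=\mu_ew_e$. Multiplying~\eqref{eq:prefix} by $w_s-w_{s+1}\ge0$ and summing over $s$ gives $\cost_{\widetilde w}(x)\in(1\pm\eps)\cost_w(x)$. So with probability at least $1-M^{-2}$ we obtain an $\eps$-sparsifier of size $O(n^{k-1}\eps^{-2}\log^4M)$.

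\underline{Removing the dependence on $m$:} Let $\nu=n^{k-1}/\eps^2$, and let $c'$ be a sufficiently large constant. While the current number $m$ of constraints exceeds $c'\nu^2$, apply the procedure above with accuracy $\eps/(12\log_2m)$. The result has $O(\nu\log^6m)$ constraints, which is at most $m^{2/3}$ by the choice of $c'$. Thus $\log_2m$ decreases geometrically, and the accuracies of these rounds sum to at most $\eps/4$.

Finally, apply the procedure once more with accuracy $\eps/4$. Now $\log M=O(\log(n/\eps))$, which gives the stated size. The total distortion lies between $1-\eps/2$ and $e^{\eps/2}\le1+\eps$.

\underline{Success probability:} The rounds of the loop have distinct values of $m$, so one of them fails with probability at most $\sum_{m>c'\nu^2}m^{-2}\le1/(2n)$. The last round fails with probability at most $\max\{n,4\}^{-2}\le1/(2n)$.
\end{proof}

\appendix
\section{The Lower Bound}\label{sec:lower}

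An operation $f\colon A^N\to A$ is an \emph{$r$-cube operation} if there are proper subsets $T_1,\dots,T_N$ of an $r$-element set $T$ with the following property. For all $i\in T$ and $a,b\in A$, we have $f(z_1,\dots,z_N)=a$, where $z_h=a$ if $i\in T_h$ and $z_h=b$ otherwise. There is no $1$-cube operation, because $q\ge2$. We use two known results.
\begin{itemize}
\item For $r\ge2$, a language has an $r$-cube polymorphism if and only if it has an $r$-edge polymorphism~\cite{BIMMVW10}.
\item A nonempty relation that is closed under all polymorphisms of $\Gamma$ belongs to $\langle\Gamma\rangle$~\cite{Gei68,BKKR69}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $n'=\lfloor n/q^2\rfloor$, and let $1\le r<n'$ be such that $\Gamma$ has no $r$-cube polymorphism. We use $n'q^2$ variables, indexed by triples $(i,a,b)\in[n']\times A^2$. For each $r$-element set $T\subseteq[n']$, define an assignment by
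\[
x^T_{(i,a,b)}=\begin{cases}a&\text{if }i\in T,\\ b&\text{otherwise.}\end{cases}
\]
Let $R_T$ be the closure of $\{x^{T'}:T'\ne T\}$ under the polymorphisms of $\Gamma$. Then $R_T\in\langle\Gamma\rangle$.

Suppose that $x^T\in R_T$. Then $x^T$ is obtained by applying one polymorphism $f$ to the assignments $x^{T'}$ with $T'\ne T$. The coordinates $(i,a,b)$ with $i\in T$ show that $f$ is an $r$-cube operation for the proper subsets $T'\cap T$ of $T$, a contradiction.

So $x^T$ violates $R_T$ and satisfies every other $R_{T'}$. Every sparsifier of this instance must therefore keep all $\binom{n'}{r}$ constraints. Taking $r=k-1$ gives the first bound. If $\Gamma$ has no edge polymorphism, taking $r=\lfloor n'/2\rfloor$ gives the second.
\end{proof}

\end{document}
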